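\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Bl}{\mathcal{B}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A gap estimate for Brownian lines with area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ ordered Brownian lines above a wall, where the area under
the $i$-th line is penalized with coefficient $a\lambda^{i-1}$, $\lambda>1$.
We show that the spectral gap of this system is comparable to
$a^{2/3}\max\{1/n,\,1-1/\lambda\}^{1/3}$, with absolute constants.
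Consequently, correlations in the infinite line ensemble of Caputo, Ioffe
and Wachtel decay exponentially for every $\lambda>1$.
We also determine for which sequences of tilts the top line stays tight
as $n\to\infty$. The gap estimate comes from a Bochner formula for the
quotient of two eigenfunctions which vanish on the walls of the same cone.
\end{abstract}

\section{Introduction}
\subsection{Background and statement}
Condition a Brownian path to stay positive, and penalize the area under it.
On a long time interval one sees the Ferrari--Spohn diffusion (\cite{FS}).
Its correlations decay exponentially, at a rate proportional to the distance
between the first two zeros of the Airy function.

Now take $n$ standard Brownian paths, condition them on
$X_1>\dots>X_n>0$, and give them the weight
$\exp(-\sum_i c_i\int X_i\,dt)$, where the \emph{tilts} $c_i$ are positive.
This system is governed by the operator
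$$H=-\tfrac12\Delta+W,\qquad W(x)=\sum_{i=1}^n c_ix_i,$$
with Dirichlet conditions on the cone $A=\{x_1>\dots>x_n>0\}$.
Let $E_0<E_1\leq\dots$ be its eigenvalues, and let $v>0$ be the ground state,
normalized so that $d\mu=v^2dx$ is a probability measure.
The stationary $n$-line ensemble is the diffusion with generator
$$L=\tfrac12\Delta+\langle\nabla\log v,\nabla\,\cdot\,\rangle$$
and invariant law $\mu$. Its spectral gap is $\gamma=E_1-E_0$.

Caputo, Ioffe and Wachtel (\cite{CIWa,CIWb}) proposed the geometric tilts
$c_i=a\lambda^{i-1}$, $\lambda>1$, as a model for the level lines of a random
surface above a hard wall. For these tilts the finite dimensional
distributions of the stationary $n$-line ensembles converge as $n\to\infty$
(\cite{CIWb,DLZ}). The limit $X=(X_i(t))_{i\geq1,\,t\in\Rb}$ is called the
\emph{$\lambda$-tilted line ensemble}. No explicit formula for it is known.
The problem we treat is whether its correlations decay exponentially, and
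whether $\gamma$ stays away from zero as $n\to\infty$.

Dembo, Lubetzky and Zeitouni (\cite{DLZ}) used the positivity of $\gamma$ for
fixed~$n$. Caputo and Ganguly (\cite{CG}) proved that $X$ is mixing, with a
covariance bound which decays more slowly than any power of $t$.
The closest earlier work we know is by Ganguly and Winstein (\cite{GW}), who
obtain exponential decay and a uniform gap when $\lambda$ is sufficiently
large.\footnote{The results of \cite{CG} and \cite{GW} are quoted from memory.
They are not used in the proofs.}
We answer the question for every $\lambda>1$, and we find the order of the rate.

Let $\rho(t)$ be the supremum of the correlation coefficients of $F$ and $G$,
over all non-constant square integrable functions $F$ of $(X(s))_{s\leq0}$ and
$G$ of $(X(s))_{s\geq t}$. These functions may depend on all the lines.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
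$a>0$ and $\lambda>1$, with $c_i=a\lambda^{i-1}$.
\begin{enumerate}
\item[(i)] For every $n\geq1$,
$$\tfrac25\kappa_n\leq\gamma\leq C\kappa_n,\qquad
\kappa_n=a^{2/3}\max\{1/n,\,1-1/\lambda\}^{1/3}.$$
\item[(ii)] Let $\kappa=a^{2/3}(1-1/\lambda)^{1/3}$. The $\lambda$-tilted line
ensemble satisfies
$$e^{-C\kappa t}\leq\rho(t)\leq e^{-2\kappa t/5}\qquad(t\geq0).$$
Moreover, $\sigma^2=\Var X_1(0)$ is positive and finite, and
$$\sigma^2e^{-t/(2\sigma^2)}\leq\Cov(X_1(0),X_1(t))\leq\sigma^2e^{-2\kappa t/5}.$$
\end{enumerate}
\end{theorem}

The lower bound on $\gamma$ is a case of an estimate for arbitrary tilts. Put
$$p_m=c_1+\dots+c_m,\qquad S_i=\sum_{m=i}^n p_m^{-1/3}.$$

\begin{theorem}
\label{thm:general}
For all $n\geq1$ and all $c_1,\dots,c_n>0$,
$$\tfrac17S_i\leq\int x_i\,d\mu\leq\tfrac52S_i\quad(1\leq i\leq n),
\qquad\qquad \gamma\geq0.95\,\min_{i}\sqrt{c_i/S_i}\,.$$
\end{theorem}

For an infinite sequence of tilts it follows that the top line is tight as
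$n\to\infty$ if and only if $\sum_m p_m^{-1/3}<\infty$. If the tilts are
non-decreasing, then tightness already implies a uniform gap
(\S\ref{sec:examples}).

\subsection{Two questions}
The following points are not settled here.
\vspace{.8ex}

\noindent\textbf{Slowly growing tilts.}
One may think of the lines as unit masses joined by springs of stiffness
$p_m^{4/3}$. This heuristic suggests that $\gamma^{-2}$ is always comparable to
$\max_i\, i\sum_{m\geq i}p_m^{-4/3}$. Is this true? For $c_i=i^\beta$ it would
give a uniform gap exactly when $\beta\geq1/2$, while
Theorem~\ref{thm:general} covers $\beta>2$.
\vspace{.8ex}

\noindent\textbf{Discrete models.}
Our argument uses an exact scaling relation. Is there a uniform estimate of the
same kind for ordered random walks, where scaling holds only in the limit?

\subsection{Idea of proof}
We start from Mangoubi's method for harmonic functions $u,v$ with common zeros
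(\cite{Man}). He writes a Bochner formula for the quotient $u/v$, and observes
that the term which is most singular on the zero set is governed by the
quadratic form $dv^2-v\Hess v$. For $v=\Im z^k$ he computes this form and finds
that it is non-negative.

We apply this to two eigenfunctions of $H$, both of which vanish on $\partial A$.
The gradient of their quotient is an eigenvector of the operator $\Bl=-L+Q$,
where $Q=v^{-2}(dv^2-v\Hess v)$. Again $Q\geq0$. However, we cannot compute $Q$,
and it has no positive lower bound even when $n=1$. Two facts replace the
computation. First, the off-diagonal entries of $Q$ are non-positive, so
$e^{-t\Bl}$ preserves vector fields with non-negative components. Second, the
common zero set is a cone, and dilating $v$ gives the exact identity
$\Bl^2x=3c$. Since both $x$ and $c$ have positive components, Schur's test bounds
$\Bl^{-2}$ by the diagonal matrix with entries $x_i/3c_i$. It remains to control
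the heights $x_i$. We do this with trial functions, one spacing at a time.

\subsection{Organization of the paper}
Section~\ref{sec:equation} introduces the equation for the quotient.
The form $Q$ is treated in Section~\ref{sec:form} and the operator $\Bl$ in
Section~\ref{sec:bochner}. Section~\ref{sec:dilation} contains the dilation
identity, and Section~\ref{sec:spacings} the estimate for the spacings.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general} and
Theorem~\ref{thm:main} in Section~\ref{sec:geometric}.
In Section~\ref{sec:examples} we compare the bounds with solvable cases.

\subsection{Credits}
Besides \cite{Man}, several older ideas enter the proof. Estimating a gap
through the quotient of eigenfunctions and the log-concavity of the ground state
goes back to Singer, Wong, Yau and Yau (\cite{SWYY}). The log-concavity is due to
Brascamp and Lieb (\cite{BL}). The operator $\Bl$ and its positivity for
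ferromagnetic interactions come from Helffer and Sj\"ostrand (\cite{HS}).
Weighted Poincar\'e inequalities related to Proposition~\ref{prop:weighted}
appear in \cite{KM,ABJ}. Lemmas~\ref{lem:sumrule} and~\ref{lem:upper} are sum
rules of a kind familiar in quantum mechanics (see \cite{BLM}).

\section{A singular elliptic equation for the quotient}
\label{sec:equation}
We define $H$ as the Friedrichs extension from $C_c^\infty(A)$. Its spectrum is
discrete, since $W\geq c_1|x|/\sqrt n$ on $A$. Let $v=u_0,u_1,\dots$ be a real
orthonormal basis of eigenfunctions, and set
$$f_k=u_k/v,\qquad \gamma_k=E_k-E_0.$$
Since $vLg=-(H-E_0)(gv)$, the quotients solve
\begin{equation}
\label{eq:quotient}
Lf_k=\tfrac12\Delta f_k+\frac{\langle\nabla v,\nabla f_k\rangle}{v}=-\gamma_kf_k
\quad\mbox{in }A.
\end{equation}
They form an orthonormal basis of $L^2(\mu)$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, for functions and for
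vector fields. Let
$$H^1(\mu)=\{g\in H^1_{\rm loc}(A):\ g,|\nabla g|\in L^2(\mu)\},\qquad
\El(g)=\tfrac12\|\nabla g\|^2.$$
The next lemma says that the quotient needs no boundary condition.

\begin{lemma}
\label{lem:domain}
There are Lipschitz functions $0\leq\chi_j\leq1$, compactly supported in $A$,
which tend to $1$ in $H^1(\mu)$. The space $C_c^\infty(A)$ is dense in
$H^1(\mu)$. The map $g\mapsto gv$ takes $H^1(\mu)$ onto the form domain of $H$, and
\begin{equation}
\label{eq:transform}
\int_A\Big(\tfrac12|\nabla(gv)|^2+(W-E_0)(gv)^2\Big)dx=\El(g)
=\sum_k\gamma_k(g,f_k)^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $g\in C_c^\infty(A)$ the first equality is an integration by parts.
Multiplication by $v$ is a bijection of $C_c^\infty(A)$, so it maps the closure
$\mathcal D$ of $C_c^\infty(A)$ in $H^1(\mu)$ onto the form domain, and
\eqref{eq:transform} holds on $\mathcal D$. In particular $1\in\mathcal D$.
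Truncating an approximating sequence at the levels $0$ and $1$ gives $\chi_j$.
If $g\in H^1(\mu)$ is bounded, then $\chi_jg\in\mathcal D$ and $\chi_jg\to g$.
Bounded functions are dense in $H^1(\mu)$, so $\mathcal D=H^1(\mu)$.
\end{proof}

In particular, the expansion of $g\in H^1(\mu)$ in the $f_k$ converges in $H^1(\mu)$.

\section{Two sign properties of a quadratic form}
\label{sec:form}
\begin{definition}
For a vector field $Z$ on $A$ let
$$Q(Z)=\frac{\langle Z,\nabla v\rangle^2-v(\Hess v)(Z,Z)}{v^2}.$$
The matrix of this form is $Q_{ij}=-\partial_i\partial_j\log v$.
\end{definition}

\begin{proposition}
\label{prop:signs}
The form $Q$ is non-negative, and $Q_{ij}\leq0$ for $i\neq j$.
\end{proposition}
\begin{proof}
Call a non-negative Borel function $\psi$ on a Euclidean space \emph{good} if it
is log-concave and
$$\psi(x\vee x')\,\psi(x\wedge x')\geq\psi(x)\,\psi(x'),$$
where $\vee,\wedge$ are the coordinatewise maximum and minimum. Products and
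pointwise limits of good functions are good. Integrating out some of the
variables preserves log-concavity (\cite{Pre}) and preserves the displayed
inequality (\cite{KR}).

The set $A$ is convex and closed under $\vee$ and $\wedge$. Hence
$1_Ae^{-sW}$ and $\psi=1_Ae^{-|x|^2}$ are good on $\Rb^n$, and
$e^{-|x-x'|^2/2s}$ is good on $\Rb^{2n}$, for $s>0$. Let $B$ be Brownian motion in
$\Rb^n$. By the Feynman--Kac formula, for $x\in A$,
$$(e^{-tH}\psi)(x)=\lim_{k\to\infty}\mathbb E_x\Big[\psi(B_t)
\prod_{j=1}^{k}\big(1_Ae^{-tW/k}\big)(B_{jt/k})\Big].$$
Here we use that a Brownian path which reaches $\partial A$ before time $t$
almost surely leaves $\overline A$ before time $t$. Thus $1_Ae^{-tH}\psi$ is good.

As $t\to\infty$, $e^{tE_0}e^{-tH}\psi$ tends in $L^2$ to a positive multiple of $v$.
The convergence is also pointwise, since $e^{-H}$ is dominated by the free heat
kernel. So $v$ is good. As $v$ is smooth and positive in $A$, we get
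$\Hess\log v\leq0$ and $\partial_i\partial_j\log v\geq0$ for $i\neq j$.
\end{proof}

In particular $\mu$ is log-concave. By Borell's lemma (\cite{Bor}), the moments
of a linear function under such a measure are finite and comparable:
\begin{equation}
\label{eq:moments}
\int x_i^k\,d\mu\leq C_k\Big(\int x_i\,d\mu\Big)^k<\infty\qquad(k\geq1),
\end{equation}
where $C_k$ depends only on $k$. Hence all polynomials belong to $H^1(\mu)$.

\section{An operator \`a la Bochner}
\label{sec:bochner}
For a smooth function $g$, differentiation gives
\begin{align}
\label{eq:commute}
\nabla Lg&=L\nabla g-Q\nabla g,\\
\label{eq:bochner}
L|\nabla g|^2&=|\Hess g|^2+2Q(\nabla g)+2\langle\nabla g,\nabla Lg\rangle,
\end{align}
where $L$ acts on vector fields componentwise. Consider the form
$$q(Z)=\sum_{i=1}^n\El(Z_i)+\int Q(Z)\,d\mu$$
on the fields $Z\in H^1(\mu)^n$ for which the last integral is finite. It is a sum
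of two closed non-negative forms. Let $\Bl$ be the associated self-adjoint
operator on $L^2(\mu)^n$, and let $T_t=e^{-t\Bl}$.

Smooth compactly supported fields are a core for $q$. Indeed,
$Z\min\{1,R/|Z|\}\to Z$ in the form norm as $R\to\infty$, by dominated
convergence. A bounded field can then be multiplied by $\chi_j$ and mollified.

\begin{lemma}
\label{lem:positive}
If all components of $Z$ are non-negative, then so are those of $T_tZ$.
\end{lemma}
\begin{proof}
Let $Z$ be any field in the domain of $q$, and let $\tilde Z=(|Z_1|,\dots,|Z_n|)$.
Since $Q_{ij}\leq0$ for $i\neq j$, we have $Q(\tilde Z)\leq Q(Z)$. So $\tilde Z$ is
in the domain and $q(\tilde Z)\leq q(Z)$. By the first Beurling--Deny criterion
(\cite[Theorem XIII.50]{RS}), applied on $A\times\{1,\dots,n\}$, this is
equivalent to the assertion.
\end{proof}

\begin{lemma}
\label{lem:eigenfield}
The field $\nabla f_k$ is in the domain of $\Bl$, and
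$\Bl\nabla f_k=\gamma_k\nabla f_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:quotient} and \eqref{eq:commute},
$(-L+Q)\nabla f_k=\gamma_k\nabla f_k$ pointwise in $A$. Since compactly supported
fields are a core, it suffices to show that $\nabla f_k$ is in the domain of~$q$.

Exhaust $A$ by smooth convex domains $\Omega_j$ with compact closure in $A$. Let
$F=(1+\gamma_k)f_k$, and let $g_j\in C^\infty(\overline{\Omega}_j)$ solve
$$g_j-Lg_j=F\mbox{ in }\Omega_j,\qquad\partial_\nu g_j=0\mbox{ on }\partial\Omega_j.$$
Testing with $g_j$ gives
$\int_{\Omega_j}(g_j^2+\frac12|\nabla g_j|^2)\,d\mu\leq\|F\|^2$, and therefore
$\int_{\Omega_j}(Lg_j)^2d\mu\leq4\|F\|^2$. By the Neumann condition and convexity,
$\partial_\nu|\nabla g_j|^2\leq0$ on $\partial\Omega_j$, where $\nu$ is the outer
normal. Integrating \eqref{eq:bochner} we obtain
$$\int_{\Omega_j}\Big(\tfrac12|\Hess g_j|^2+Q(\nabla g_j)\Big)d\mu
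\leq2\int_{\Omega_j}(Lg_j)^2d\mu\leq8\|F\|^2.$$
Both terms on the left are non-negative. So a subsequence of $g_j$ converges
weakly in $H^2_{\rm loc}(A)$ to some $g\in H^1(\mu)$ with $q(\nabla g)<\infty$ and
$g-Lg=F$. Then $g-f_k$ is orthogonal to $C_c^\infty(A)$ with respect to the
form $\|\cdot\|^2+\El$. By Lemma~\ref{lem:domain}, $g=f_k$.
\end{proof}

\section{Study of $\langle x,\nabla v\rangle/v$}
\label{sec:dilation}
The radial field is tangent to $\partial A$, so $Dv=\langle x,\nabla v\rangle$
vanishes on the walls together with $v$. We compute the coefficients of the
quotient $Dv/v$ in two ways.

\begin{lemma}
\label{lem:sumrule}
For $k\geq1$ we have $\gamma_k^2\,(\frac12|x|^2,f_k)=3\,(W,f_k)$.
\end{lemma}
\begin{proof}
Since $x_i\in H^1(\mu)$, Lemma~\ref{lem:domain} gives $x_iv\in H^1_0(A)$. Hence
$|x||\nabla v|\in L^2(A)$. Integration by parts gives
$\int D(u_kv)\,dx=-n\int u_kv\,dx=0$, so that
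\begin{equation}
\label{eq:first}
\gamma_k(\tfrac12|x|^2,f_k)=\tfrac12(x,\nabla f_k)
=\tfrac12\int(vDu_k-u_kDv)\,dx=-\int u_kDv\,dx.
\end{equation}

Next let $v_s(x)=v(sx)$, $s>0$. As $A$ is a cone, $v_s$ is in the form domain, and
$$Hv_s=s^2E_0v_s+(1-s^3)Wv_s.$$
Pairing with $u_k$ gives
$$(E_k-s^2E_0)\int u_k(v_s-v)\,dx=(1-s^3)\int Wu_kv_s\,dx.$$
As $s\to1$, we have $(v_s-v)/(s-1)\to Dv$ and $Wv_s\to Wv$ in $L^2(A)$. Hence
$\gamma_k\int u_kDv\,dx=-3(W,f_k)$. Together with \eqref{eq:first} this proves
the lemma.
\end{proof}

\begin{lemma}
\label{lem:green}
Regard $c=(c_1,\dots,c_n)$ as a constant vector field. Then
$$\int_0^\infty t\,T_tc\,dt=\frac x3\qquad\mbox{in }L^2(\mu)^n.$$
\end{lemma}
\begin{proof}
We have the orthogonal expansion $c=\nabla W=\sum_{k\geq1}(W,f_k)\nabla f_k$.
By Lemmas~\ref{lem:eigenfield} and~\ref{lem:sumrule}, the integral equals
\[
\sum_{k\geq1}\gamma_k^{-2}(W,f_k)\nabla f_k
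=\tfrac13\sum_{k\geq1}(\tfrac12|x|^2,f_k)\nabla f_k=\tfrac13\nabla\tfrac12|x|^2.
\qedhere
\]
\end{proof}

Positivity turns this one identity into an inequality for all functions.

\begin{proposition}
\label{prop:weighted}
For every $g\in H^1(\mu)$,
$$\sum_{k\geq1}\frac{(g,f_k)^2}{\gamma_k}\leq
\frac16\sum_{i=1}^n\int\frac{x_i}{c_i}\,(\partial_ig)^2\,d\mu.$$
\end{proposition}
\begin{proof}
Let $Z$ be a bounded field, and let $U_i=Z_i^2/c_i$. For every real $s$ we have
$2sZ\leq s^2c+U$ componentwise. By Lemma~\ref{lem:positive},
$$2s\,(T_tZ)_i\leq s^2(T_tc)_i+(T_tU)_i.$$
Outside one null set this holds for all rational $s$, hence for all $s$. At the
point $x$ choose $s=Z_i(x)/c_i$. Multiply by $c_i$, sum over $i$ and integrate.
Since $T_t$ is symmetric, we get $2(Z,T_tZ)\leq(U,T_tc)+(c,T_tU)=2(U,T_tc)$, that is,
$$(Z,T_tZ)\leq\sum_i\int\frac{Z_i^2}{c_i}\,(T_tc)_i\,d\mu.$$
By truncation this extends to all $Z\in L^2(\mu)^n$.

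Take $Z=\nabla g$. By Lemma~\ref{lem:eigenfield} and
$\|\nabla f_k\|^2=2\gamma_k$, the left hand side is
$\sum_{k\geq1}2\gamma_ke^{-\gamma_kt}(g,f_k)^2$. Now integrate against $t\,dt$,
and use Tonelli's theorem and Lemma~\ref{lem:green}.
\end{proof}

\section{Study of the spacings}
\label{sec:spacings}
Let $y_m=x_m-x_{m+1}$, with $x_{n+1}=0$. This change of variables preserves
volume, and
$$A=\{y_1,\dots,y_n>0\},\qquad W=\sum_mp_my_m,\qquad
\partial_i=\partial_{y_i}-\partial_{y_{i-1}}.$$
Here $\partial_i$ still means $\partial/\partial x_i$, and $\partial_{y_0}=0$.
Let $-\alpha=-2.338\ldots$ be the first zero of the Airy function. The lowest
Dirichlet eigenvalue of $-d^2/dy^2+p_my$ on $(0,\infty)$ is $\alpha p_m^{2/3}$.
Let $\phi_m$ be the corresponding normalized eigenfunction.

\begin{lemma}
\label{lem:spacings}
Let $I\subset\{1,\dots,n\}$ and $I'=\{i\in I:\ i-1\in I\cup\{0\}\}$.
If $g\in H^1(\mu)$ and $\|g\|=1$, then
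$$\sum_{m\in I}p_m\int y_mg^2\,d\mu+\frac12\sum_{i\in I'}\int(\partial_i(gv))^2dx
\leq\alpha\sum_{m\in I}p_m^{2/3}+\El(g).$$
\end{lemma}
\begin{proof}
By density we may assume that $\psi=gv\in C_c^\infty(A)$. Let $y_I$ denote the
variables indexed by $I$, and $y'$ the remaining ones. Define
$$\tilde\psi(y')=\Big(\int\psi^2\,dy_I\Big)^{1/2},\qquad
\Psi=\tilde\psi\prod_{m\in I}\phi_m(y_m).$$
The function $\tilde\psi$ is Lipschitz with compact support in the open orthant.
So $\Psi$ is in the form domain of $H$, and $\int\Psi^2=1$.

For $m\in I$ we have $\int\psi\,\partial_{y_m}\psi\,dy_I=0$. Therefore
$\tilde\psi\,\partial_i\tilde\psi=\int\psi\,\partial_i\psi\,dy_I$ for every~$i$.
By the Cauchy--Schwarz inequality,
$$\int(\partial_i\tilde\psi)^2\,dy'\leq\int(\partial_i\psi)^2\,dy,$$
and the left hand side is zero if $i\in I'$. When we expand
$\int(\partial_i\Psi)^2$, each mixed term contains a factor
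$\int\phi_m\phi_m'=0$. Hence
$$\int(\partial_i\Psi)^2\,dy=\int(\partial_i\tilde\psi)^2\,dy'
+\sum_{m\in I\cap\{i-1,i\}}\int(\phi_m')^2.$$
Each $m\in I$ occurs here for at most two values of $i$. Also,
$\int y_m\Psi^2=\int y_m\psi^2$ for $m\notin I$. It follows that
\begin{align*}
E_0&\leq\int\Big(\tfrac12|\nabla\Psi|^2+W\Psi^2\Big)\\
&\leq\frac12\sum_{i\notin I'}\int(\partial_i\psi)^2
+\sum_{m\notin I}p_m\int y_m\psi^2+\alpha\sum_{m\in I}p_m^{2/3}.
\end{align*}
Since $\int(\frac12|\nabla\psi|^2+W\psi^2)=E_0+\El(g)$, this is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:general} -- arbitrary tilts}
\label{sec:general}
Apply Lemma~\ref{lem:spacings} with $I=\{m\}$, divide by $p_m$, and sum over
$m\geq i$. Since $x_i=\sum_{m\geq i}y_m$ and $p_m\geq c_1$, we get
\begin{equation}
\label{eq:height}
\int x_ig^2\,d\mu\leq S_i\Big(\alpha\|g\|^2+c_1^{-2/3}\El(g)\Big)
\qquad\mbox{for all }g\in H^1(\mu).
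\end{equation}

\noindent\textbf{The heights.}
The upper bound is \eqref{eq:height} with $g=1$. For the lower bound take $g=1$
and $I=\{m-1,m\}\setminus\{0\}$ in Lemma~\ref{lem:spacings}. Then $m\in I'$, so
\begin{equation}
\label{eq:kinetic}
\int(\partial_mv)^2dx\leq4\alpha p_m^{2/3}.
\end{equation}
Hardy's inequality in the variable $x_m$ gives
$\int y_m^{-2}d\mu\leq16\alpha p_m^{2/3}$. By Jensen's inequality,
$\int y_m\,d\mu\geq(16\alpha)^{-1/2}p_m^{-1/3}\geq\frac17p_m^{-1/3}$.
Now sum over $m\geq i$.
\vspace{1ex}

\noindent\textbf{The gap.}
Let $Z=\nabla f_1$, so that $\|Z\|^2=2\gamma$. By Lemma~\ref{lem:eigenfield} and the
non-negativity of $Q$, each $Z_i$ belongs to $H^1(\mu)$ and
$$\sum_i\El(Z_i)\leq q(Z)=2\gamma^2.$$
Put $b=\max_iS_i/c_i$. Proposition~\ref{prop:weighted} with $g=f_1$, followed by
\eqref{eq:height} with $g=Z_i$, gives
$$\frac1\gamma\leq\frac16\sum_i\int\frac{x_i}{c_i}Z_i^2\,d\mu
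\leq\frac b6\Big(2\alpha\gamma+2c_1^{-2/3}\gamma^2\Big).$$
Note that $b\geq S_1/c_1\geq c_1^{-4/3}$. Hence $\theta=\gamma\sqrt b$ satisfies
$\theta^2(\alpha+\theta)\geq3$. Since $0.95^2(\alpha+0.95)<3$, we conclude that
$\theta>0.95$. \qed

\section{Proof of Theorem~\ref{thm:main} -- geometric tilts}
\label{sec:geometric}
The reverse estimates need a slowly relaxing observable. For non-constant
$g\in H^1(\mu)$ write $R(g)=\El(g)/\Var_\mu g$. The next lemma holds for all tilts.

\begin{lemma}
\label{lem:upper}
The function $g_*=\frac14\sum_ix_i^4$ satisfies
$$R(g_*)^2\sum_i\int x_i^6\,d\mu\leq
\sum_i\int\Big(\tfrac{27}5c_ix_i^5+9x_i^2\Big)d\mu.$$
\end{lemma}
\begin{proof}
Let $\eta\not\equiv0$ be smooth on $[0,\infty)$, with $\eta(0)=0$ and
$\eta',\eta''$ bounded. Write $\eta_i=\eta(x_i)$, and similarly for derivatives.
For small $|s|$ the map $\Phi_s(x)=(x_i+s\eta_i)_i$ is a diffeomorphism of $A$.
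Put $J_i=1+s\eta_i'$, and define $\psi_s$ by
$\psi_s\circ\Phi_s=v\prod_iJ_i^{-1/2}$. This is a normalized function in the form
domain of $H$, with energy
$$e(s)=\sum_i\int\bigg(\frac1{2J_i^2}\Big(\partial_iv-\frac{s\eta_i''}{2J_i}\,v\Big)^2
+c_i(x_i+s\eta_i)v^2\bigg)dx.$$
The function $e$ is smooth and minimal at $s=0$. The equation $e'(0)=0$ reads
\begin{equation}
\label{eq:virial}
\sum_i\int\Big(\eta_i'(\partial_iv)^2+\tfrac12\eta_i''\,v\,\partial_iv\Big)dx
=\sum_ic_i\int\eta_i\,d\mu.
\end{equation}
We may also use \eqref{eq:virial} with $\zeta(z)=\int_0^z(\eta')^2$ in place of
$\eta$. This gives
\begin{align*}
e''(0)&=\sum_i\int\Big(3(\eta_i')^2(\partial_iv)^2+3\eta_i'\eta_i''\,v\,\partial_iv
+\tfrac14(\eta_i'')^2v^2\Big)dx\\
&=\sum_i\int\Big(3c_i\zeta(x_i)+\tfrac14(\eta_i'')^2\Big)d\mu.
\end{align*}

Let $g=\sum_i\int_0^{x_i}\eta$. Then $g\in H^1(\mu)$, and
$vLg=\sum_i(\eta_i\partial_iv+\frac12\eta_i'v)$ is in $L^2(A)$. By the density of
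$C_c^\infty(A)$ in $H^1(\mu)$, it follows that $(Lg,f_k)=-\gamma_k(g,f_k)$.
As $s\to0$, we have $(\psi_s/v-1)/s\to-Lg$ in $C^1_{\rm loc}(A)$, while
$\El(\psi_s/v)=e(s)-E_0$. By Fatou's lemma, $\El(Lg)\leq\frac12e''(0)$.

Put $m_j=\sum_{k\geq1}\gamma_k^j(g,f_k)^2$. Then $m_0=\Var_\mu g$, $m_1=\El(g)$ and
$m_3=\El(Lg)$. H\"older's inequality gives $m_1^3\leq m_0^2m_3$. Hence
$$R(g)^2\sum_i\int\eta_i^2\,d\mu\leq
\sum_i\int\Big(3c_i\zeta(x_i)+\tfrac14(\eta_i'')^2\Big)d\mu.$$
Finally, take $\eta(0)=\eta'(0)=0$ and $\eta''(z)=6z\chi(z/r)$, where
$0\leq\chi\leq1$ is smooth, compactly supported and equal to $1$ near $0$.
Let $r\to\infty$. The lemma follows from \eqref{eq:moments} and dominated
convergence.
\end{proof}

We turn to the theorem. The substitution $x\mapsto a^{1/3}x$, $t\mapsto a^{2/3}t$
reduces it to $a=1$. Put
$$M=\frac\lambda{\lambda-1},\qquad N=\min\{n,M\},$$
so that $\kappa_n=N^{-1/3}$ and $\kappa=M^{-1/3}$. Below, $C$ denotes absolute
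constants.
\vspace{1ex}

\noindent\textbf{A lower bound on the gap.}
By the inequality of arithmetic and geometric means,
$p_m\geq m\lambda^{(m-1)/2}$. In particular $S_1\leq\frac32n^{2/3}$. Since
$\lambda\geq e^{1/M}$ and $M\geq1$, we also have
$$S_1\leq\int_0^\infty s^{-1/3}e^{-(s-1)/(6M)}\,ds
\leq e^{1/6}\,\Gamma(\tfrac23)\,(6M)^{2/3}\leq5.3\,M^{2/3}.$$
Moreover $p_{i-1+j}\geq\lambda^{i-1}p_j$. Therefore
\begin{equation}
\label{eq:Si}
S_i\leq\lambda^{-(i-1)/3}S_1\leq5.3\,\lambda^{-(i-1)/3}N^{2/3}.
\end{equation}
The minimum in Theorem~\ref{thm:general} is attained at $i=1$, and we get
$\gamma\geq0.95\,S_1^{-1/2}\geq\frac25N^{-1/3}$.
\vspace{1ex}

\noindent\textbf{An upper bound on the gap.}
By \eqref{eq:moments}, Theorem~\ref{thm:general} and \eqref{eq:Si}, the right hand
side in Lemma~\ref{lem:upper} is at most
$$CN^{10/3}\sum_{i=1}^n\lambda^{-2(i-1)/3}\leq CN^{13/3}.$$
Let $\ell=\lfloor N\rfloor\geq N/2$. For $m\leq\ell$ we have
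$\lambda^{m-1}\leq\lambda^{M-1}\leq e$, so $p_m\leq e\ell$. Thus
$S_i\geq\frac\ell2(e\ell)^{-1/3}$ for all $i\leq(\ell+1)/2$, and
\begin{equation}
\label{eq:sixth}
2\El(g_*)=\sum_i\int x_i^6\,d\mu\geq\sum_i(S_i/7)^6\geq N^5/C.
\end{equation}
Lemma~\ref{lem:upper} now gives
\begin{equation}
\label{eq:R}
\gamma\leq R(g_*)\leq CN^{-1/3}.
\end{equation}
This proves (i).
\vspace{1ex}

\noindent\textbf{Infinitely many lines.}
Let $X^n$ be the stationary $n$-line ensemble, $n\geq M$. Let $F$ and $G$ be bounded
continuous functions of finitely many lines, at finitely many times $\leq0$ and
$\geq t$ respectively. Condition $F$ on $X^n(0)$ and $G$ on $X^n(t)$. The Markov
property and (i) give
$$|\Cov(F,G)|\leq e^{-2\kappa t/5}\sqrt{\Var F\,\Var G}$$
for $X^n$. The inequality passes to the limit $X$. Such functions are dense in the
$L^2$ spaces of the past and of the future, so $\rho(t)\leq e^{-2\kappa t/5}$.

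In the other direction, Jensen's inequality gives, for non-constant $g\in H^1(\mu)$,
\begin{equation}
\label{eq:jensen}
\Cov\big(g(X^n(0)),g(X^n(t))\big)=\sum_{k\geq1}e^{-\gamma_kt}(g,f_k)^2
\geq e^{-tR(g)}\Var_\mu g.
\end{equation}
By \eqref{eq:moments}, Theorem~\ref{thm:general} and \eqref{eq:Si}, the
$L^3(\mu)$ norm of $x_i^4$ is at most $CM^{8/3}\lambda^{-4(i-1)/3}$. This bound is
summable in $i$ and independent of $n$. Hence, for $g=g_*$ and for $g=x_1$, the
covariance and the variance in \eqref{eq:jensen} converge to the corresponding
finite quantities for $X$.

By \eqref{eq:sixth} and \eqref{eq:R}, $\Var_\mu g_*=\El(g_*)/R(g_*)$ is bounded
away from zero, and $R(g_*)\leq C\kappa$. So $\rho(t)\geq e^{-C\kappa t}$.

For $g=x_1$ we have $\El(g)=\frac12$. With $h=\int x_1\,d\mu$, an integration by
parts and \eqref{eq:kinetic} give
$$1=-2\int(x_1-h)\,v\,\partial_1v\,dx\leq4\sqrt{\alpha\Var_\mu x_1}\,.$$
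Thus $\sigma^2>0$, and \eqref{eq:jensen} yields the lower bound on
$\Cov(X_1(0),X_1(t))$. The upper bound follows from the bound on $\rho(t)$. \qed

\section{Examples}
\label{sec:examples}
\subsection{Some sequences of tilts}
Let $-\alpha_1>-\alpha_2>\dots$ be the zeros of the Airy function.
\begin{enumerate}
\item Let $n=1$ and $c_1=1$. Then $\gamma=2^{-1/3}(\alpha_2-\alpha_1)\approx1.39$.
Theorem~\ref{thm:general} gives $\gamma\geq0.95$.

\item Let all $c_i=1$. The eigenfunctions are determinants of Airy functions
(see \cite{IVW}), and
$$\gamma=2^{-1/3}(\alpha_{n+1}-\alpha_n)\sim\Big(\frac{\pi^2}{3n}\Big)^{1/3}
\approx1.49\,n^{-1/3}.$$
Theorem~\ref{thm:general} gives $\gamma\geq0.77\,n^{-1/3}$. In particular, there is
no uniform gap at $\lambda=1$.

\item Let $(c_i)_{i\geq1}$ be any positive sequence, and let
$S=\sum_{m\geq1}p_m^{-1/3}$. If $S<\infty$, then $\int x_1\,d\mu$ is bounded in $n$,
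so the laws of $x_1$ are tight. If $S=\infty$, then $\int x_1\,d\mu\to\infty$, and
\eqref{eq:moments} with the Paley--Zygmund inequality shows that they are not
tight. If the sequence is non-decreasing and $S<\infty$, then
$\gamma\geq0.95\sqrt{c_1/S}$ for all $n$.

\item Let $c_i=i^\beta$, $\beta\geq0$. By the previous example, the top line is tight
exactly when $\beta>2$, and in that range the gap is uniform in $n$.
\end{enumerate}

\subsection{An example concerning pointwise curvature bounds}
Let $n=1$. The asymptotics of the Airy function give
$$Q(x)\sim\sqrt{\frac{c_1}{2x}}\qquad\mbox{as }x\to\infty.$$
So $\inf Q=0$, and the Bakry--\'Emery criterion gives no gap even for one line.
The bound of Andrews and Clutterbuck (\cite{AC}) gives none either, since $A$ has
infinite diameter. The weight $x_i/c_i$ in Proposition~\ref{prop:weighted} has the
size of $Q^{-2}$ in this example. The constant $\frac16$ there cannot be improved
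for any $n$ or any tilts: by Lemma~\ref{lem:green}, equality holds for $g=W$.

\end{document}
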